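\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\win}{\operatorname{in}}
\newcommand{\wout}{\operatorname{out}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=9mm,noitemsep,topsep=3pt}

\title{Gray codes for the linear extensions of wide posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruskey conjectured in 1988 that the linear extensions of a poset can be listed so that consecutive ones differ in a transposition, provided that there are equally many even and odd ones.
We prove this for all $n$-element posets of width at least $C\log^3 n$, where $C$ is an absolute constant.
For these posets, adjacent transpositions suffice and the listing can be chosen to be cyclic.
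More generally, if the two parity classes have different sizes, we find a cycle through the entire smaller class, which is best possible.
The conjecture remains open for posets that are a union of $O(\log^3 n)$ chains.
Our proof partitions the flip graph into hypercubes, which have a very strong Hamiltonicity property, and it uses the expansion of the flip graph to even out the local parity defects of this partition.
\end{abstract}

\keywords{Gray code, poset, linear extension, transposition, Hamilton cycle}

\maketitle

\section{Introduction}

A \emph{linear extension} of an $n$-element poset~$P$ is an ordering $x=(x_1,\ldots,x_n)$ of its elements in which every element comes after all smaller ones.
Many familiar objects are linear extensions in disguise.
An antichain gives permutations, two disjoint chains give combinations, several disjoint chains give multiset permutations, and a Young diagram gives standard Young tableaux.
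In this paper we ask when all linear extensions of a poset can be listed by swapping two entries at a time.
For background on such listings, known as \emph{Gray codes}, see the surveys~\cite{Sav97,Mut23}.

\subsection{Ruskey's conjecture}

We write $\Pi(P)$ for the set of linear extensions of~$P$.
The \emph{flip graph}~$G(P)$ has the vertex set~$\Pi(P)$, and two linear extensions are joined by an edge if they differ in an \emph{adjacent transposition}, i.e., in a swap of two consecutive entries.
After fixing a labeling of the elements of~$P$, each linear extension is an even or an odd permutation.
The \emph{imbalance}~$\Delta(P)$ is the absolute value of the difference between the numbers of even and odd linear extensions.
Every transposition, adjacent or not, changes the parity.
Hence a Gray code requires $\Delta(P)\leq 1$, and a cyclic one requires $\Delta(P)=0$.

\begin{conjecture}[Ruskey~\cite{Rus88,Rus92}]
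\label{conj:R}
If $\Delta(P)=0$, then the linear extensions of~$P$ can be listed, each exactly once, so that any two consecutive ones differ in a transposition.
\end{conjecture}

\subsection{Known cases}

For two disjoint chains, the conjecture was proved in~\cite{BW84,EHR84}, and for any number of disjoint chains by Ruskey~\cite{Rus92}.
Stachowiak~\cite{Sta92} showed that if $G(P)$ has an even number of vertices and a Hamilton path, then the flip graph of the disjoint union of~$P$ with any other poset also has a Hamilton path.
Further cases include fences of odd size~\cite{Rus89} and certain ranked posets~\cite{PR91,Wes93}.
For an arbitrary poset, Pruesse and Ruskey~\cite{PR94} proved that the Cartesian product of~$G(P)$ with an edge is Hamiltonian, which gives a listing with at most two adjacent transpositions per step.
Lehmer asked how close to a Gray code one can get for disjoint chains with $\Delta(P)>0$, and his conjecture on this was recently proved by Verhoeff~\cite{Ver26}.

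All of the cases above concern posets with a special structure.
There are also general results on Hamilton cycles in regular expanders, such as the theorem of Brada\v{c} and Janzer~\cite{BJ26}.
They do not apply here, as $G(P)$ is in general irregular, and its degrees can be smaller than the logarithm of its number of vertices.

\subsection{Our results}

The \emph{jump number}~$j(P)$ is the minimum number of consecutive incomparable pairs in a linear extension of~$P$.
In other words, it is the minimum degree of~$G(P)$.
Cutting a linear extension at these pairs splits~$P$ into chains, so $j(P)+1$ is at least the \emph{width} of~$P$, the size of a largest antichain.
We call a poset with $n\geq 2$ elements \emph{wide} if
\begin{equation}
\label{eq:wide}
j(P)\geq 10^5\,\lceil\log_2 n\rceil^3.
\end{equation}
In particular, every poset whose width exceeds the right hand side of~\eqref{eq:wide} is wide.

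\begin{theorem}
\label{thm:cycle}
For any wide poset~$P$, the graph~$G(P)$ has a cycle that visits all but $\Delta(P)$ vertices.
\end{theorem}

As $G(P)$ is bipartite, there is no longer cycle.
We thus obtain a complete answer to the Gray code problem for wide posets.

\begin{theorem}
\label{thm:char}
For any wide poset~$P$, the graph~$G(P)$ has a Hamilton cycle if and only if $\Delta(P)=0$, and it has a Hamilton path if and only if $\Delta(P)\leq 1$.
In particular, Conjecture~\ref{conj:R} holds for all wide posets.
\end{theorem}

We do not prove Conjecture~\ref{conj:R} in full.
Theorem~\ref{thm:char} shows that any counterexample is a union of $O(\log^3 n)$ chains, and it says nothing about such posets.
Also, we have not optimized the constant in~\eqref{eq:wide}, so the theorem concerns only large posets.
On the other hand, it makes no assumption on the structure of~$P$ or on the reason why $\Delta(P)$ vanishes.
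To our knowledge, it is the first result on the conjecture of this kind.

We mention two applications.
The linear extensions of the \emph{fence} $z_1<z_2>z_3<\cdots z_n$ correspond to alternating permutations, and those of the grid $[a]\times[a]$, where $[a]:=\{1,\ldots,a\}$, correspond to standard Young tableaux of square shape.

\begin{theorem}
\label{thm:ex}
For all sufficiently large~$n$, the flip graph of the $n$-element fence has a Hamilton path, and it has a Hamilton cycle if $n$ is odd.
For all sufficiently large~$a$, the flip graph of the grid $[a]\times[a]$ has a Hamilton cycle.
\end{theorem}

\subsection{Proof ideas}
\label{sec:ideas}

Our plan shares a general theme with the work of Gregor, Merino and M\"utze~\cite{GMM} on star transpositions of multiset permutations.
They cut the flip graph into pieces that are not merely Hamiltonian, but Hamilton-connected or Hamilton-laceable, so that the pieces can be linked with hardly any knowledge of their interior.
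In a boundary case, they first adjust a cycle factor along an alternating path and then join its cycles by short cycles.
Both steps have analogues in our proof.
However, their pieces arise by fixing one symbol, and for linear extensions such pieces are usually unbalanced.
We therefore need different pieces and many alternating paths at once.

\subsubsection{Pieces}

Our pieces are hypercubes.
By a theorem of Fink~\cite{Fin07}, however the rest of a cycle pairs up the vertices of a hypercube, the cycle can be completed inside the hypercube.

A classical way to cancel even against odd linear extensions is to swap the entries at positions $2i-1$ and~$2i$ if they are incomparable; see~\cite{Rus92,Whi01,Sta05,Ver26}.
These swaps partition~$G(P)$ into hypercubes, but all of them may be single vertices even if $P$ is wide.
We let the pairs of positions depend on the linear extension, by a recursion over a binary tree of intervals.
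Small hypercubes still occur, but now almost every edge at one of their vertices leads towards larger hypercubes.

\subsubsection{Parity defects}

The vertices in small hypercubes are covered by paths that end in large hypercubes.
This disturbs the balance of the large hypercubes, and the defects of opposite sign may be far apart.
We treat this as a fractional problem.
First we push each defect towards ever larger hypercubes, which dilutes it exponentially.
Then we cancel what is left along alternating paths, using that $G(P)$ is an expander.
The fractional solution is a network flow, so it can be rounded.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} contains three general tools, and Section~\ref{sec:cubes} describes the partition into hypercubes.
In Section~\ref{sec:proof} we prove Theorems~\ref{thm:cycle}--\ref{thm:ex}.
Some open questions are listed in Section~\ref{sec:open}.

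\section{Preliminaries}
\label{sec:prelim}

Throughout, $P$ is a poset with $n\geq 2$ elements, and we abbreviate $G:=G(P)$ and $\Pi:=\Pi(P)$.
Distances are measured in~$G$ unless stated otherwise.
All degrees in~$G$ are at most~$n-1$, so at most $n^r$ vertices are within distance~$r$ of any given vertex.

\subsection{Expansion}

The following bound is a weak form of the conductance estimate of Karzanov and Khachiyan.
It also follows from Wilson's bound on the spectral gap~\cite{Wil04}.

\begin{lemma}[\cite{KK91}]
\label{lem:exp}
For any set $U\subseteq\Pi$ with $|U|\leq|\Pi|/2$, at least $|U|/n^2$ edges of~$G$ have exactly one end in~$U$.
In particular, $G$ is connected.
\end{lemma}

\subsection{Joining hypercubes}

\begin{lemma}[\cite{Fin07}]
\label{lem:fink}
Let $Q$ be a hypercube of dimension at least~$2$, and let $M$ be a perfect matching of the complete graph on the vertices of~$Q$.
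Then $Q$ has a perfect matching whose union with~$M$ is a single cycle through all vertices.
\end{lemma}

The next lemma is a version of a result of Gregor~\cite{Gre09}.

\begin{lemma}
\label{lem:join}
Let $Q_1,\ldots,Q_m$ be disjoint subgraphs of~$G$, each a hypercube of dimension at least~$2$.
Let $\mathcal{R}$ be a family of disjoint paths in~$G$, each with at least one edge, whose end vertices are precisely the vertices of these hypercubes.
If the union of the hypercubes and the paths is connected, then $G$ has a cycle that visits precisely the vertices on the paths.
\end{lemma}

\begin{proof}
Choose a perfect matching in each hypercube.
Together with~$\mathcal{R}$ this gives disjoint cycles, where for the moment a doubled edge counts as a cycle.
For $i=1,\ldots,m$ in turn, remove the matching of~$Q_i$.
The cycles through~$Q_i$ fall apart into paths that pair up the vertices of~$Q_i$, and by Lemma~\ref{lem:fink} a new matching of~$Q_i$ joins these paths to one cycle.
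Each step only merges the vertex sets of cycles.
At the end, each hypercube and each path has all its vertices on one cycle, so by connectivity only one cycle is left.
\end{proof}

\subsection{Rounding}

For a weight function~$w$ on the edges of~$G$, the \emph{$w$-degree} of a vertex is the total weight of its edges.

\begin{lemma}
\label{lem:round}
Let $w$ be a weight function with values in~$[0,1]$ such that every vertex~$x$ has an integral $w$-degree~$b(x)$.
For every vertex~$x$, let $E_x$ be a set of edges at~$x$ of total weight at most~$1$.
Then there is a set~$M$ of edges of positive weight such that every vertex~$x$ lies in exactly $b(x)$ edges of~$M$, and $|M\cap E_x|\leq 1$.
\end{lemma}

\begin{proof}
Direct the edges of positive weight from their even to their odd end, and give them capacity~1.
Give each even vertex~$x$ the supply~$b(x)$ and each odd vertex~$x$ the demand~$b(x)$.
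For every~$x$, move the ends at~$x$ of the edges in~$E_x$ to a new vertex, and join it to~$x$ by a suitably directed arc of capacity~1.
Then $w$ defines a feasible flow, so there is also an integral one.
\end{proof}

\section{A partition into hypercubes}
\label{sec:cubes}

\subsection{Windows}

We split the interval~$[n]$ of positions recursively.
An interval $\{l,\ldots,r\}$ with $l<r$ is split into $\{l,\ldots,c\}$ and $\{c+1,\ldots,r\}$, where $c:=\lfloor(l+r)/2\rfloor$.
The intervals with at least two positions that arise in this way are called \emph{windows}, and $c$ and~$c+1$ are the \emph{middle positions} of the window.
Any two windows are nested or disjoint, and any two consecutive positions are the middle positions of exactly one window.
The \emph{depth} of a window is the number of windows that properly contain it.
There are at most
\[ h:=\lceil\log_2 n\rceil \]
different depths, and windows of equal depth are disjoint.

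A window~$I$ is a \emph{jump} of $x\in\Pi$ if the entries of~$x$ at the middle positions of~$I$ are incomparable.
In this case we may \emph{flip}~$I$, i.e., swap these two entries, and we write~$x^I$ for the resulting neighbor of~$x$.
For a set~$S$ of disjoint jumps, $x^S$ is obtained by flipping all of them.

The following definition is by induction on the size of~$I$.
A window~$I$ is \emph{active} in~$x$ if it is a jump of~$x$, and no window properly contained in~$I$ is active in~$x$ or in~$x^I$.
A window is \emph{live} in~$x$ if it is active or contains an active window, and \emph{dead} otherwise.
By induction, these properties of~$I$ depend only on the entries of~$x$ at the positions in~$I$.

We write $\dim(x)$ for the number of active windows and $\lambda(x)$ for the number of live windows of~$x$.
Active windows are pairwise disjoint, so
\begin{equation}
\label{eq:dim}
\lambda(x)\leq h\cdot\dim(x).
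\end{equation}
Also, if $x$ has $t$ pairwise disjoint live windows, then $\dim(x)\geq t$.

\begin{lemma}
\label{lem:active}
If $I$ is active in~$x$, then $x$ and~$x^I$ have the same active windows.
\end{lemma}

\begin{proof}
The definition is symmetric in~$x$ and~$x^I$, so $I$ is active in both.
Hence windows that are properly contained in~$I$ or properly contain~$I$ are active in neither.
Windows disjoint from~$I$ are not affected by the flip.
\end{proof}

Consequently, the vertices~$x^S$, where $S$ ranges over all sets of active windows of~$x$, span a hypercube~$Q(x)$ of dimension~$\dim(x)$.
We refer to these hypercubes as \emph{cubes}.
They partition~$\Pi$, and the functions $\dim$ and~$\lambda$ are constant on each of them.

\subsection{Edges between cubes}

If $I$ is a jump of~$x$ that is dead in~$x$, then we call $x^I$ a \emph{successor} of~$x$, and $x$ a \emph{predecessor} of~$x^I$.

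\begin{lemma}
\label{lem:succ}
If $y=x^I$ is a successor of~$x$, then $I$ is live in~$y$, and we have $\dim(y)\geq\dim(x)$ and $\lambda(x)<\lambda(y)\leq\lambda(x)+2h$.
Every vertex~$x$ has at least $j(P)-\lambda(x)$ successors and at most $\lambda(x)$ predecessors.
\end{lemma}

\begin{proof}
The jump~$I$ is not active in~$x$, and neither is any window inside it.
Hence some window properly contained in~$I$ is active in~$y$, so $I$ is live in~$y$.
A live window of~$x$ contains~$I$ or is disjoint from it, so it is also live in~$y$.
A window that is live in~$y$ but not in~$x$ contains one of the two swapped positions, and there are at most $2h$ such windows.
This proves the bounds on~$\lambda(y)$.
At most one active window of~$x$ contains~$I$, and all others stay active.
As $y$ has a new active window inside~$I$, we get $\dim(y)\geq\dim(x)$.

Lastly, $x$ has at least $j(P)$ jumps, of which at most $\lambda(x)$ are live.
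Each predecessor of~$x$ arises by flipping a live window of~$x$, by the first part of the lemma.
\end{proof}

Two distinct cubes are \emph{adjacent} if there is an edge of~$G$ between them.

\begin{lemma}
\label{lem:adj}
For any edge~$xy$ between distinct cubes, there is a set $A(x,y)$ of at least $\dim(x)-2$ windows that are active in both~$x$ and~$y$, such that $x^Sy^S$ is an edge for all $S\subseteq A(x,y)$.
Every cube is adjacent to at most $4n$ cubes.
\end{lemma}

\begin{proof}
Let $A(x,y)$ consist of the active windows of~$x$ that contain neither of the two positions in which $x$ and~$y$ differ.
This excludes at most two active windows.
The others are also active in~$y$, and flipping them commutes with the swap from~$x$ to~$y$.
It follows that for a given cube~$Q(x)$, the cube~$Q(y)$ is determined by the swapped positions and by the state of at most two active windows.
This leaves at most $4n$ possibilities.
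\end{proof}

\section{Proofs of Theorems~\ref{thm:cycle}--\ref{thm:ex}}
\label{sec:proof}

We first state four auxiliary lemmas, then derive the theorems from them, and finally prove the lemmas.

\subsection{Auxiliary lemmas}

Let $P$ be wide.
Thus $j(P)\geq 10^5h^3$, and in particular $n>10^5$.
We put
\[ d:=100h, \]
so that $2^d\geq n^{100}$.
A cube and its vertices are called \emph{large} if the dimension of the cube is at least~$d$, and \emph{small} otherwise.
Let $W$ be the set of large vertices.
By~\eqref{eq:dim}, every small vertex~$x$ satisfies $\lambda(x)<dh$.
For $x\in W$, we let $x'$ be the vertex obtained by flipping the leftmost active window.
By Lemma~\ref{lem:active}, the edges~$xx'$ form a perfect matching~$N$ of~$G[W]$.

Every cube of positive dimension has equally many even and odd vertices.
Hence the larger parity class contains at least $\Delta(P)$ vertices with $\dim(x)=0$.
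We fix a set~$X$ of exactly $\Delta(P)$ such vertices.
These are the vertices that our cycle will miss.

The first lemma says that small vertices can be bypassed locally.

\begin{lemma}
\label{lem:lift}
There is a map $\varphi\colon\Pi\rightarrow W$ such that $\varphi(x)$ has distance at most~$d$ from~$x$ for all $x\in\Pi$, and the following holds.
\begin{enumerate}
\item For every $x\in W$, there is a walk in~$G[W]$ from~$x$ to~$\varphi(x)$ of length at most~$d$.
\item For every edge~$xy$ of~$G$, there is a walk in~$G[W]$ from~$\varphi(x)$ to~$\varphi(y)$ of length at most~$4d+1$.
\end{enumerate}
In particular, $G[W]$ is connected.
\end{lemma}

The second lemma sets aside a sparse collection of edges that connects the large cubes.

\begin{lemma}
\label{lem:links}
There are a set $Z\subseteq W$ and a perfect matching~$L$ of~$G[Z]$ with the following properties.
\begin{enumerate}
\item The union of~$L$ and the large cubes is connected.
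\item The set~$Z$ is a disjoint union of sets of eight vertices, called \emph{links}.
Each link consists of the ends of two edges of~$N$ in one cube and two edges of~$N$ in another cube.
\item Any two vertices in different links have distance more than~$20$.
\end{enumerate}
\end{lemma}

We fix such $Z$ and~$L$, and we let $N_0$ be the set of edges of~$N$ outside of~$Z$.
This is a perfect matching of $G[W\setminus Z]$.
Let $D$ be the digraph on the vertex set~$N_0$ that has an arc from~$e$ to $f\neq e$ if the even end of~$e$ is adjacent in~$G$ to the odd end of~$f$.
Directed paths in~$D$ thus correspond to $N_0$-alternating paths in~$G$.

\begin{lemma}
\label{lem:route}
There is a map $\sigma\colon\Pi\rightarrow N_0$ such that for every $x\in\Pi$, the digraph~$D$ contains the following directed paths, possibly of length~$0$, and all edges of~$N_0$ on them are within distance~$100d$ of~$x$.
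\begin{enumerate}
\item If $x\in W\setminus Z$, a path from~$xx'$ to~$\sigma(x)$ and a path from~$\sigma(x)$ to~$xx'$.
\item For every neighbor~$y$ of~$x$, a path from~$\sigma(x)$ to~$\sigma(y)$.
\end{enumerate}
\end{lemma}

The last lemma provides the remaining edges outside the cubes in fractional form.
We define
\begin{equation}
\label{eq:b}
b(x):=\begin{cases}
0 & \text{if } x\in X\cup Z, \\
1 & \text{if } x\in W\setminus Z, \\
2 & \text{if $x$ is small and } x\notin X.
\end{cases}
\end{equation}

\begin{lemma}
\label{lem:frac}
There is a nonnegative weight function~$w$ on the edges of~$G$ such that every vertex~$x$ has $w$-degree~$b(x)$, and the following holds for every small vertex~$x$.
Every edge of positive weight at~$x$ leads to a successor or a predecessor of~$x$, and the edges to predecessors have total weight at most~$1/4$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:cycle}}

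\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Let $w$ be as in Lemma~\ref{lem:frac}.
An edge with a large end has weight at most~1, and an edge between two small vertices has weight at most~$1/4$.
We may thus apply Lemma~\ref{lem:round}, where $E_x$ is the set of edges from~$x$ to its predecessors if $x$ is small, and $E_x:=\emptyset$ otherwise.
Let $M$ be the resulting set of edges.
In $M\cup L$, every large vertex has degree~1, the vertices of~$X$ have degree~0, and all other vertices have degree~2.

Suppose that $M\cup L$ contains a cycle.
All vertices on it are small.
Let $x$ be one for which $\lambda(x)$ is maximum.
By Lemma~\ref{lem:succ}, neither of its neighbors on the cycle is a successor of~$x$.
So both are predecessors, which contradicts $|M\cap E_x|\leq 1$.

Hence $M\cup L$ is a family of disjoint paths that cover $\Pi\setminus X$ and whose end vertices are precisely the vertices of the large cubes.
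By Lemma~\ref{lem:links}~(i), the union of these paths and the large cubes is connected.
Lemma~\ref{lem:join} now yields a cycle with vertex set $\Pi\setminus X$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:char} and~\ref{thm:ex}}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The conditions are necessary because $G$ is bipartite.
If $\Delta(P)=0$, then Theorem~\ref{thm:cycle} gives a Hamilton cycle.
If $\Delta(P)=1$, then it gives a cycle that misses one vertex.
This vertex has a neighbor on the cycle, so there is a Hamilton path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
The fence has width $\lceil n/2\rceil$ and the grid has width~$a$, so both posets are wide for large $n$ and~$a$.
The grid has imbalance~0 for $a\geq 2$ by a result of White~\cite{Whi01}.

For the fence, consider the first~$i$ for which $x_{2i-1}$ and~$x_{2i}$ are incomparable, and swap these entries.
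This is a parity-reversing involution on the linear extensions for which such an~$i$ exists.
In every other linear extension, the pairs $\{x_{2i-1},x_{2i}\}$ form a matching in the path $z_1,\ldots,z_n$.
If $n\geq 3$ is odd, then this matching misses only~$x_n$, which is a maximal element~$z_{2k}$.
This is impossible, as removing~$z_{2k}$ leaves two paths with an odd number of vertices.
If $n$ is even, then the matching consists of the pairs $\{z_{2k-1},z_{2k}\}$, and the relations $z_{2k+1}<z_{2k}$ force their order.
Hence the imbalance is~0 for odd~$n$ and at most~1 for even~$n$.
Now apply Theorem~\ref{thm:char}.
\end{proof}

\subsection{Proofs of auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Every vertex~$x$ has at least $j(P)/h\geq 3d+2$ jumps of the same depth.
We fix such a family~$J_x$ of jumps, which are pairwise disjoint, and a subfamily $B_x\subseteq J_x$ of size~$d$.
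Let $\varphi(x)$ be obtained from~$x$ by flipping those windows of~$B_x$ that are dead in~$x$.
By Lemma~\ref{lem:succ}, all $d$ windows of~$B_x$ are live in~$\varphi(x)$, so $\varphi(x)\in W$.
If we carry out these flips one at a time, then each step leads to a successor, so the dimension never decreases.
This proves~(i).

To prove~(ii), assume by symmetry that the depth of the windows in~$J_y$ is at most the depth of those in~$J_x$.
Then each window of~$B_x$ meets at most one window of~$J_y$.
We can thus choose a family $B\subseteq J_y\setminus B_y$ of $d$ windows that are disjoint from all windows of~$B_x$ and from the two positions in which $x$ and~$y$ differ.
The vertices $\varphi(x)$, $x$, $y$ and~$\varphi(y)$ agree on all windows of~$B$.
Starting from~$\varphi(x)$, we now do the following, one flip at a time:
\begin{enumerate}[label=(\arabic*)]
\item flip the dead windows of~$B$;
\item undo the flips in~$B_x$;
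\item swap the two positions in which $x$ and~$y$ differ;
\item flip the windows of~$B_y$ that are dead in~$y$;
\item undo the flips in~$B$.
\end{enumerate}
This is a walk to~$\varphi(y)$ of length at most $4d+1$.
All windows of~$B_x$ are live during~(1), all windows of~$B$ are live during (2)--(4), and all windows of~$B_y$ are live during~(5).
So the walk stays in~$W$.

As $G$ is connected, (i) and~(ii) imply that $G[W]$ is connected.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:links}]
By Lemma~\ref{lem:lift}, the adjacency graph of the large cubes has a spanning tree.
We choose one link for each edge of this tree in turn.
Consider a tree edge, and let $xy$ be an edge of~$G$ between the two cubes.
Fix a window $I\in A(x,y)$ that is the leftmost active window of neither~$x$ nor~$y$.
For a set $S\subseteq A(x,y)$ to be chosen, put $u:=x^S$ and $v:=y^S$.
The link consists of the ends of the four edges
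\[ uv,\qquad u^Iv^I,\qquad u'(u^I)',\qquad v'(v^I)', \]
and we add these edges to~$L$.
This guarantees (i) and~(ii).

All vertices of the link are within distance~3 of~$u$.
For~(iii), it therefore suffices that $u$ has distance more than~23 from all links chosen earlier.
By Lemma~\ref{lem:adj}, at most $(5n)^{23}$ cubes contain a vertex within distance~23 of~$Q(x)$.
Each of them meets at most $4n$ links, in four vertices each, and each such vertex rules out at most $n^{23}$ choices of~$u$.
In total, at most $16\cdot 5^{23}n^{47}$ choices are ruled out.
This is less than $n^{100}/4\leq 2^{d-2}\leq 2^{|A(x,y)|}$, so a suitable set~$S$ exists.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:route}]
Contracting the edges of~$N$ in a large cube gives a hypercube of dimension at least $d-1$, which we call the \emph{contracted cube}.
Any two edges of~$N_0$ that are neighbors in a contracted cube are joined in~$D$ by arcs in both directions.

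We first observe the following.
\begin{itemize}[leftmargin=9mm]
\item[$(*)$] If $e,f\in N_0$ have distance at most~3 in a contracted cube, then $D$ has a path from~$e$ to~$f$ of length at most~5.
\end{itemize}
Indeed, for $e\neq f$ the contracted cube has at least $d-4$ internally disjoint paths from~$e$ to~$f$ of length at most~5, obtained by flipping first and last a coordinate in which $e$ and~$f$ agree.
By Lemma~\ref{lem:links}~(iii), only one link can meet these paths, and by Lemma~\ref{lem:links}~(ii) it blocks at most two of them.

For $x\in W\setminus Z$ we put $\alpha(x):=xx'$.
For $x\in Z$, we let $\alpha(x)\in N_0$ be a neighbor of~$xx'$ in the contracted cube, which exists by Lemma~\ref{lem:links}~(ii) and~(iii).
We claim that for every edge~$xy$ of~$G[W]$, there is a walk in~$D$ from~$\alpha(x)$ to~$\alpha(y)$ of length at most~11.
If $x$ and~$y$ are in the same cube, this follows from~$(*)$.
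Otherwise, consider the sets $S\subseteq A(x,y)$ of size 1 or~2 for which $x^S$ is even.
There are at least $d-2$ of them, and only one link can meet the corresponding edges~$x^Sy^S$.
So we can choose~$S$ with $x^S,y^S\notin Z$.
Then $D$ has an arc from~$\alpha(x^S)$ to~$\alpha(y^S)$.
By~$(*)$, it also has paths of length at most~5 from~$\alpha(x)$ to~$\alpha(x^S)$ and from~$\alpha(y^S)$ to~$\alpha(y)$.
This proves the claim.

We define $\sigma(x):=\alpha(\varphi(x))$.
Applying the claim to the edges of the walks in Lemma~\ref{lem:lift}, in the appropriate direction, gives walks in~$D$ of length at most $11(4d+1)$ between the required ends.
We shorten them to paths.
Each arc of~$D$ corresponds to two steps in~$G$, so these paths stay within distance $d+3+22(4d+1)\leq 100d$ of~$x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
We define
\[ \Lambda:=10^4h^3 \qquad\text{and}\qquad \eta:=8^{-4950h^2}. \]
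We first construct weights that are correct up to an error of~$\eta$ at each vertex, and then we remove the errors.

\textbf{Step 1: Diluting the defects.}
We process the vertices outside $X\cup Z$ in order of increasing~$\lambda$.
Let $\win(x)$ be the total weight that has been put on the edges from~$x$ to its predecessors, and define
\[
\wout(x):=\begin{cases}
2-\win(x) & \text{if $x$ is small}, \\
\win(x') & \text{if $x$ is large and } \lambda(x)<\Lambda, \\
0 & \text{if $x$ is large and } \lambda(x)\geq\Lambda.
\end{cases}
\]
The vertex~$x$ distributes the weight~$\wout(x)$ evenly over the edges to its successors outside~$Z$.
This is well defined by Lemma~\ref{lem:succ} and because $\lambda(x')=\lambda(x)$.
The vertices of~$X$ have no live windows, so they have no predecessors and receive no weight.

A vertex~$x$ with $\wout(x)\neq 0$ satisfies $\lambda(x)<\Lambda$.
It has at most eight neighbors in~$Z$, so it has at least $j(P)-\Lambda-8$ successors outside~$Z$.
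Each of these has at most $\Lambda+2h$ predecessors, again by Lemma~\ref{lem:succ}.
By~\eqref{eq:wide} we have $(\Lambda+2h)/(j(P)-\Lambda-8)\leq 1/8$.
By induction on~$\lambda$, we conclude that all weights are nonnegative, that $\wout(x)\leq 2$ and $\win(x)\leq 1/4$ for all~$x$, and that
\begin{equation}
\label{eq:eighth}
\win(y)\leq\tfrac18\max\{\wout(x)\mid x\text{ is a predecessor of }y\}
\end{equation}
for every vertex~$y$ that receives any weight.
Here we put $\wout(x):=0$ for $x\in X\cup Z$.

We claim that for every integer $t\geq 0$ we have
\begin{equation}
\label{eq:decay}
\win(y)\leq 8^{-t}\qquad\text{whenever}\quad \lambda(y)\geq dh+2ht.
\end{equation}
This is clear for $t=0$.
For $t\geq 1$, every predecessor~$x$ of~$y$ satisfies $\lambda(x)\geq dh+2h(t-1)$, and so it is large.
Thus $\wout(x)$ is either~0 or equal to $\win(x')\leq 8^{-(t-1)}$, and \eqref{eq:eighth} completes the induction.
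As $\Lambda\geq dh+2h\cdot 4950h^2$, we obtain $\win(y)\leq\eta$ whenever $\lambda(y)\geq\Lambda$.

The edges of~$N_0$ have no weight so far, because $\lambda$ is the same at both of their ends.
Consider $xx'\in N_0$, where $x$ is odd.
If $\lambda(x)<\Lambda$, we give this edge the weight $1-\win(x)-\win(x')$, and then both ends have degree~1.
If $\lambda(x)\geq\Lambda$, we give it the weight $1-\win(x')$, and then $x'$ has degree~1 and $x$ has degree $1+\win(x)-\win(x')$.
In both cases the weight is at least~$1/2$.

We now have nonnegative weights in which every vertex~$x$ has degree $b(x)+r(x)$, where $|r(x)|\leq\eta$, and $r(x)=0$ unless $x$ is an odd vertex of $W\setminus Z$.
The conditions at the small vertices hold, and no edge at a small vertex will be changed again.

\textbf{Step 2: Canceling the errors.}
Each of the sets $\Pi\setminus X$, $W$ and~$Z$ has equally many even and odd vertices.
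By~\eqref{eq:b}, the function~$b$ therefore has the same sum on both parity classes.
The same is true for the weighted degrees, as $G$ is bipartite.
It follows that $\sum_x r(x)=0$.
For any $U\subseteq\Pi$ we thus have
\[ \Big|\sum_{x\in U}r(x)\Big|\leq\eta\cdot\min\{|U|,|\Pi\setminus U|\}. \]
By Lemma~\ref{lem:exp} and the max-flow min-cut theorem, there is a flow in~$G$ that has net outflow~$r(x)$ at every vertex~$x$ and sends at most $\eta n^2$ along each edge.

We simulate this flow in~$D$.
To \emph{push} an amount $\varepsilon\geq 0$ along an arc from~$e$ to~$f$, we subtract~$\varepsilon$ from the weight of~$e$, and we add~$\varepsilon$ to the weight of the edge between the even end of~$e$ and the odd end of~$f$.
This moves an amount~$\varepsilon$ of degree from the odd end of~$e$ to the odd end of~$f$, and it changes no other degree.
Using the paths from Lemma~\ref{lem:route}, we carry out the following pushes.
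\begin{enumerate}
\item If $r(x)>0$, we push $r(x)$ from~$xx'$ to~$\sigma(x)$.
If $r(x)<0$, we push $-r(x)$ from~$\sigma(x)$ to~$xx'$.
\item If the flow sends a positive amount from~$x$ to a neighbor~$y$, we push this amount from~$\sigma(x)$ to~$\sigma(y)$.
\end{enumerate}
The pushes in~(i) move the error~$r(x)$ to the odd end of~$\sigma(x)$, and the pushes in~(ii) remove it, since the net outflow at~$x$ equals~$r(x)$.
So every vertex~$x$ now has degree exactly~$b(x)$.

It remains to check that no weight has become negative.
Only edges of~$N_0$ lose weight.
Such an edge lies only on paths that belong to the at most $n^{100d}$ vertices within distance~$100d$ of it.
For each of these vertices we used at most $n$ paths, and along each path we pushed at most $\eta n^2$.
As $n\leq 2^h$ and $d=100h$, the total loss of the edge is at most
\[ \eta\, n^{100d+3}\leq 2^{-14850h^2+10000h^2+3h}<1/2. \]
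Its weight after Step~1 was at least~$1/2$, so the proof is complete.
\end{proof}

\section{Open questions}
\label{sec:open}

\begin{itemize}[leftmargin=8mm,itemsep=2pt]
\item
Conjecture~\ref{conj:R} remains open for narrow posets.
A natural next step is to replace the right hand side of~\eqref{eq:wide} by an absolute constant.
In our proof, the dependence on~$n$ comes from the depth of the windows, from the maximum degree of~$G(P)$, and from Lemma~\ref{lem:exp}.
Some lower bound on~$j(P)$ is necessary in Theorem~\ref{thm:cycle}, since for a chain together with one isolated element, the flip graph is a path.

\item
Is $G(P)$ Hamilton-laceable for every wide poset with $\Delta(P)=0$?
That is, can the first and last linear extension be prescribed, subject to having opposite parity?

\item
Our proof solves flow problems on the entire flip graph, which may have exponentially many vertices.
Can a Gray code for a wide poset be computed with polynomial space and polynomial time per linear extension?
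\end{itemize}

\end{document}
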